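\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\aM}{\tilde{M}}
\newcommand{\aLap}{\boldsymbol{\Delta}}
\newcommand{\ade}{\boldsymbol{\delta}}
\newcommand{\ana}{\boldsymbol{\nabla}}
\newcommand{\slD}{{D\mkern-11mu/\mkern2mu}}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\io}{\iota}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ric}{\operatorname{Ric}}

\title[Product formulae on Einstein manifolds]{Gauge operators and Q-operators on Einstein manifolds: a short proof of the product formulae}
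\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gover and \v Silhan proved that, on an Einstein manifold of even dimension, the gauge companion operators and Q-operators of Branson and Gover are given by explicit products of commuting second order operators. We give a short proof which starts from the ambient definition of these operators. After one contraction with the parallel vector field of the ambient metric, the Laplacian is only ever applied to forms whose shape it preserves, and each application produces one factor of the product. The argument is local, holds in every signature and for every Einstein constant, and determines the overall constants. It also yields the product formula for the detour operators.
\end{abstract}

\maketitle

\section{Introduction}

Conformally invariant operators of high order are usually much easier to construct than to write down. Einstein metrics are a notable exception. For these the conformal powers of the Laplacian of Graham, Jenne, Mason and Sparling \cite{GJMS} are products of shifted Laplacians, as was shown by Graham \cite[Proposition 7.9]{FG} and by Gover \cite{GoEinst}. This article concerns the corresponding fact for differential forms.

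We begin by recalling the objects involved. On a conformal manifold of even dimension $n\geq 4$, Branson and Gover \cite{BG} constructed three operators on $k$-forms for each $k\leq n/2$. The {\em detour operator} $L_k$ is conformally invariant; it is the Maxwell operator when $k=n/2-1$ and the critical operator of \cite{GJMS} when $k=0$. The {\em gauge companion} $G^\si_k$ depends on a scale $\si$ and generalises the conformal gauge of Eastwood and Singer \cite{ES}. The {\em Q-operator} $Q^\si_k$ acts on closed forms, and $Q_0^\si 1$ is a multiple of Branson's Q-curvature. The main theorem of Gover and \v Silhan \cite[Theorem 4.2]{GS1} says that in an Einstein scale, and up to nonzero constant factors,
\begin{equation}\label{intro}
G_k^\si=\de\prod_{i=1}^{n/2-k}\Bigl(d\de+\frac{2i(n-2k-i+1)}{n}J\Bigr)
\end{equation}
on all $k$-forms, while on closed $k$-forms $Q_k^\si$ is the same product without the initial $\de$. Here $J$ is the trace of the Schouten tensor. Their description of the conformal harmonics and the detour cohomology of Einstein manifolds rests on these formulae.

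We know of three earlier proofs. In \cite{GS1} a curvature-modified Laplacian is computed on each of the four components of a form tractor. A formula with three coupled components is then verified by induction, and a separate argument identifies the resulting operators with those of \cite{BG}. The sequel \cite{GS2} uses a further tractor factorisation identity. Fischmann and Somberg \cite{FS} start from the description of the operators by Poincar\'e--Einstein metrics, due to Aubry and Guillarmou \cite{AG}, and solve a coupled system of recurrences in terms of dual Hahn polynomials. The last two works also treat forms of nonzero conformal weight, which we do not consider.

The proof given here needs no tractor calculus, no coupled recurrence and no comparison of two constructions. The ambient metric of an Einstein metric $g$ is a warped product, with $g$ scaled by the square of a function $r$, and it has a parallel vector field $I$. Write $\aLap$ for the ambient form Laplacian and put $\ell=n/2-k$. Contracting with $I$ and using one commutator, we find that for an {\em arbitrary} $k$-form $u$
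\begin{equation}\label{idea}
G_k^\si u=2(\ell+1)\,\aLap^{\ell}\bigl(r^{-1}\de u\bigr)\big|_M .
\end{equation}
Now $\de u$ is coclosed. If $v$ is coclosed then $\aLap(r^{-i}v)$ is $r^{-i-2}$ times another coclosed form, obtained from $v$ by a shift of $\de d$. So \eqref{idea} is already a product, and it is the product \eqref{intro}. The operators $Q_k^\si$ and $L_k$ are handled in the same way. The result is Theorem \ref{main}, together with Corollary \ref{detour}.

Most of the ingredients are known. The identities of Section \ref{ids} belong to the ambient calculus of \cite{GJMS,BG}. The field $I$, and extensions constant along it, are used in \cite[Section 7]{GS1} to compare the ambient and tractor operators. The iteration of the ambient Laplacian on powers of $r$ is the method of Matsumoto \cite{Mat} for trace-free, divergence-free symmetric $2$-tensors. It was carried over to coclosed $1$-forms by Aros, Bugini and D\'\i az \cite{ABD}, and is used for curvature invariants in \cite{CKLTY}. Lemmas \ref{codiff} and \ref{step} are variants of the classical separation of variables for forms on a cone \cite{Ch}. What we add is the reduction \eqref{idea} and its analogues for $Q_k^\si$ and $L_k$. These bring the whole theorem within reach of Matsumoto's method, without any Hodge decomposition of $u$.

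Section \ref{back} recalls the definitions. It states the two results that we take from the literature: the ambient metric of an Einstein metric is explicit, and the operators do not depend on the choice of ambient metric. Everything else is proved. Section \ref{powers} computes the required powers of $\aLap$, and Section \ref{formulae} deduces the product formulae.

\section{Background: the ambient metric and operators on forms}\label{back}

Throughout, $(M,g)$ is a pseudo-Riemannian manifold of even dimension $n\geq 4$, of any signature, and not necessarily compact or orientable. We write $\si$ for the conformal scale determined by $g$ and use it to trivialise all density bundles. The space of $k$-forms is $\cE^k$, with $\cE^{-1}=0$, and $\de$ is the formal adjoint of $d$. We fix $k\in\{0,\dots,n/2\}$ and put
$$
\ell:=n/2-k .
$$

\subsection{The ambient metric}
An ambient metric in normal form for $g$ is a metric
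$$
h=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho ,\qquad g_0=g,
$$
on a dilation invariant neighbourhood $\aM$ of $\cQ:=\{\rho=0\}$ in $\mathbb{R}_+\times M\times\mathbb{R}$, which is Ricci-flat along $\cQ$ to the order prescribed in \cite{FG}. The first result that we quote is the following \cite[(7.12)]{FG}: {\em if $\Ric(g)=2(n-1)\la g$ with $\la$ constant, then}
\begin{equation}\label{FGE}
g_\rho=(1+\la\rho)^2g
\end{equation}
{\em gives a Ricci-flat ambient metric.} In this case $\la=J/n$.

We identify $M$ with $\{t=1,\ \rho=0\}$ and write $F|_M$ for the pull-back to $M$ of an ambient form $F$. A form on $M$ and its pull-back under the projection $\aM\to M$ are denoted by the same letter. The Levi-Civita connection and codifferential of $h$ are $\ana$ and $\ade$, and $\aLap:=d\ade+\ade d$. For a vector field $V$ we write $\io(V)$ for contraction with $V$, and $\ep(V)$ for exterior multiplication by $V^\flat=h(V,\cdot)$. Put
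$$
X:=t\partial_t,\quad Y:=t^{-2}\partial_\rho,\qquad\text{so that}\qquad X^\flat=d(t^2\rho),\quad Y^\flat=dt/t .
$$
The function $|X|^2=2t^2\rho$ is a defining function for $\cQ$. Since $X^\flat$ is closed and $\cL_Xh=2h$, we have $\ana X=\id$. A $j$-form $F$ has {\em weight} $w$ if $\ana_XF=wF$, or equivalently $\cL_XF=(w+j)F$. The operator $\aLap$ lowers weights by $2$.

\subsection{Two standard identities}\label{ids}
The next two lemmas hold for every ambient metric. They are well known \cite{GJMS,BG}, and we include the proofs for completeness.

\begin{lemma}\label{comm}
If $\ana V=c\,\id$ with $c$ constant, then $[\aLap,\io(V)]=2c\,\ade$. In particular $\aLap$ commutes with contraction by a parallel vector field, and for $m\geq1$
\begin{equation}\label{iX}
\io(X)\aLap^m=\aLap^m\io(X)-2m\,\aLap^{m-1}\ade .
\end{equation}
\end{lemma}

\begin{proof}
As $V^\flat$ is closed, $d$ anticommutes with $\ep(V)$. Taking formal adjoints, $\ade$ anticommutes with $\io(V)$. Cartan's formula $d\io(V)+\io(V)d=\cL_V$ then gives $[\aLap,\io(V)]=[\ade,\cL_V]$. This equals $2c\,\ade$, because $\cL_Vh=2ch$ and $\ade$ scales inversely to the metric under constant rescalings. Finally \eqref{iX} follows since $\aLap$ commutes with $\ade$.
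\end{proof}

\begin{lemma}\label{tang}
If two forms of weight $m-n/2$ are equal at every point of $\cQ$, then so are their images under $\aLap^m$.
\end{lemma}

\begin{proof}
We may assume $m\geq 1$. The operator $\aLap$ differs from $-\ana^A\ana_A$ by a term of order zero, and $d|X|^2=2X^\flat$. So for $F$ of weight $w$ we have $\aLap(|X|^2F)=|X|^2\aLap F-2(n+2w+2)F$. Iterating,
$$
\aLap^m(|X|^2F)=|X|^2\aLap^mF-2m(n+2w+4-2m)\aLap^{m-1}F .
$$
The difference of the two given forms is $|X|^2F$ with $w=m-n/2-2$, and for this weight the last term vanishes.
\end{proof}

\subsection{The operators of Branson and Gover}
For $u\in\cE^k$ set
\begin{equation}\label{bLdef}
\bL_ku:=\io(X)\aLap^{\ell+1}\ep(X)u\qquad\text{along }\cQ .
\end{equation}
This form is annihilated by $\io(X)$, so it has only two components. These are the detour operator and its gauge companion:
\begin{equation}\label{LGdef}
L_ku:=(\bL_ku)\big|_M,\qquad G_k^\si u:=\bigl(\io(Y)\bL_ku\bigr)\big|_M .
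\end{equation}
For closed $u$ the Q-operator is
\begin{equation}\label{Qdef}
Q_k^\si u:=-2(\ell+1)\bigl(\io(Y)\io(X)\aLap^{\ell}\ep(X)\ep(Y)u\bigr)\big|_M .
\end{equation}
These are the definitions of \cite[Theorem 4.5 and (45)]{BG}. They are restated in \cite[Section 6]{AG} and, for $Q_k^\si$, in \cite[Section 2.2]{CKL}. The second result that we quote is that they make sense \cite[Theorems 2.1, 2.8 and 4.5]{BG}: {\em $L_k$, $G_k^\si$ and $Q_k^\si$ are natural operators of $g$, and so do not depend on which ambient metric is used to compute them.}

\begin{remark}
In \cite[Section 7]{GS1}, following \cite[(40)]{BG}, the operator $\bL_k$ is written as $\aLap^\ell\io(\slD)\ep(X)$, where $\io(\slD)=\io(X)\aLap-(n+2w-2)\ade$ on forms of weight $w$. This is the same operator. Indeed $\ep(X)u$ has weight $\ell+1-n/2$, and at this weight \eqref{iX} gives
$$
\aLap^\ell\io(\slD)=\aLap^\ell\io(X)\aLap-2\ell\,\aLap^\ell\ade=\io(X)\aLap^{\ell+1}.
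$$
\end{remark}

\section{Einstein manifolds: powers of the ambient Laplacian}\label{powers}

From now on $g$ is Einstein, $\la=J/n$, and $h$ is given by \eqref{FGE}. We replace $(t,\rho)$ by the coordinates
$$
r:=t(1+\la\rho),\qquad s:=t\rho ,
$$
working where $r>0$. Then $t=r-\la s$ and $h=2\,dt\,ds+r^2g$, that is,
\begin{equation}\label{h}
h=2\,dr\,ds-2\la\,ds^2+r^2g .
\end{equation}
Also $X=r\partial_r+s\partial_s$, $\cQ=\{s=0\}$ and $M=\{r=1,\ s=0\}$. The value $\la=0$ needs no separate treatment.

\begin{lemma}\label{codiff}
For $v\in\cE^j$ and $a\in\mathbb{R}$,
\begin{align}
\ade(r^av)&=r^{a-2}\de v,\label{de1}\\
\ade(r^a\,dr\wedge v)&=-2\la(a+n-2j)\,r^{a-1}v-r^{a-2}\,dr\wedge\de v .\label{de2}
\end{align}
\end{lemma}

\begin{proof}
We use the coordinate formula
$$
(\ade F)^{B\cdots}=-|h|^{-1/2}\partial_A\bigl(|h|^{1/2}F^{AB\cdots}\bigr),
$$
where $|h|^{1/2}=r^n|g|^{1/2}$ by \eqref{h}. Indices $b_i$ refer to $M$, the index $\alpha$ refers to $(r,s)$, and indices on $v$ and $\de v$ are raised with $g$.

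For $F=r^av$ the only components are $F^{b_1\cdots b_j}=r^{a-2j}v^{b_1\cdots b_j}$. So the only components of $\ade F$ are $r^{a-2j}(\de v)^{b_2\cdots b_j}$, and lowering $j-1$ indices with $h$ gives \eqref{de1}.

The gradient of $r$ is $N=2\la\partial_r+\partial_s$. For $F=r^a\,dr\wedge v$ the only components, up to skew symmetry, are $F^{\alpha b_1\cdots b_j}=r^{a-2j}N^\alpha v^{b_1\cdots b_j}$. Hence those of $\ade F$ are
\begin{align*}
(\ade F)^{b_1\cdots b_j}&=-2\la\,r^{-n}\partial_r(r^{a+n-2j})\,v^{b_1\cdots b_j},\\
(\ade F)^{\alpha b_2\cdots b_j}&=-r^{a-2j}N^\alpha(\de v)^{b_2\cdots b_j},
\end{align*}
and lowering indices gives \eqref{de2}.
\end{proof}

We define constants $c_i$, and a polynomial $P_k$ in an operator $E$, by
\begin{equation}\label{Pk}
c_i:=2\la\,i(n-2k-i+1),\qquad P_k[E]:=\prod_{i=1}^{n/2-k}(E+c_i).
\end{equation}
The empty product $P_{n/2}[E]$ is the identity.

\begin{lemma}\label{step}
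Let $v\in\cE^{k-1}$ be coclosed and let $u\in\cE^k$ be closed. For every integer $i$,
\begin{align*}
\aLap(r^{-i}v)&=r^{-i-2}(\de d+c_i)v,\\
\aLap(r^{1-i}\,dr\wedge u)&=r^{-1-i}\,dr\wedge(d\de+c_i)u .
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{de1} the form $r^{-i}v$ is coclosed. So, by Lemma \ref{codiff},
$$
\aLap(r^{-i}v)=\ade\bigl(r^{-i}dv-i\,r^{-i-1}dr\wedge v\bigr)=r^{-i-2}(\de d+c_i)v .
$$
The form $r^{1-i}dr\wedge u$ is closed. So, by \eqref{de2},
\begin{align*}
\aLap(r^{1-i}dr\wedge u)&=-d\bigl(2\la(n-2k-i+1)\,r^{-i}u+r^{-1-i}dr\wedge\de u\bigr)\\
&=r^{-1-i}\,dr\wedge(c_i+d\de)u. \qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{iter}
For coclosed $v\in\cE^{k-1}$ and closed $u\in\cE^k$,
\begin{align}
\aLap^\ell(r^{-e}v)&=r^{-e-2\ell}P_k[\de d]\,v\qquad(e=1,2),\label{it1}\\
\aLap^\ell(dr\wedge u)&=r^{-2\ell}\,dr\wedge P_k[d\de]\,u .\label{it2}
\end{align}
\end{proposition}

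\begin{proof}
The form $(\de d+c_i)v$ is again coclosed and $(d\de+c_i)u$ is again closed, so Lemma \ref{step} can be applied $\ell$ times. The constants that occur are $c_1,c_3,\dots,c_{2\ell-1}$, except in the case $e=2$, where they are $c_2,c_4,\dots,c_{2\ell}$. Now $c_i=c_{2\ell+1-i}$. Each of the $\ell$ pairs $\{i,\,2\ell+1-i\}$, $1\leq i\leq\ell$, consists of one odd and one even number. So both lists are rearrangements of $c_1,\dots,c_\ell$.
\end{proof}

\section{Einstein manifolds: the product formulae}\label{formulae}

Let $I:=\partial_s$ in the coordinates $(r,s)$. By \eqref{h} this is a Killing field and $I^\flat=dr-2\la\,ds$ is closed. Thus $I$ is parallel, and $\io(I)$ commutes with $\aLap$ by Lemma \ref{comm}. At the points of $\cQ$ we have
\begin{equation}\label{XY}
X^\flat=r\,ds,\qquad Y^\flat=r^{-1}(dr-\la\,ds).
\end{equation}
Hence $Y=I+\la X$ at the points of $M$, and there $\io(Y)\io(X)=-\io(X)\io(I)$. So for every ambient form $F$ and every $m\geq0$,
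\begin{equation}\label{key}
\bigl(\io(Y)\io(X)\aLap^mF\bigr)\big|_M=-\bigl(\io(X)\aLap^m\io(I)F\bigr)\big|_M .
\end{equation}
We can now prove \cite[Theorem 4.2]{GS1}, with its constants made explicit.

\begin{theorem}\label{main}
Let $(M,g)$ be an Einstein manifold of even dimension $n\geq4$ and of any signature, and let $0\leq k\leq n/2$. In the scale $\si$ of $g$ we have
$$
G_k^\si=(n-2k+2)\;\de\prod_{i=1}^{n/2-k}\Bigl(d\de+\frac{2i(n-2k-i+1)}{n}J\Bigr)
$$
on all $k$-forms, and
$$
Q_k^\si=(n-2k+2)\prod_{i=1}^{n/2-k}\Bigl(d\de+\frac{2i(n-2k-i+1)}{n}J\Bigr)
$$
on closed $k$-forms. For $k=n/2$ the products are the identity.
\end{theorem}

\begin{proof}
The product in the statement is $P_k[d\de]$, and $n-2k+2=2(\ell+1)$.

Let $u\in\cE^k$ be arbitrary. The forms $\ep(X)u$ and $r\,ds\wedge u$ both have weight $1-k=(\ell+1)-n/2$, and by \eqref{XY} they are equal at the points of $\cQ$. By Lemma \ref{tang} we may use the second in place of the first in \eqref{bLdef}. Since $\io(I)(r\,ds\wedge u)=ru$ and $\io(X)(ru)=0$, we obtain
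\begin{align*}
G_k^\si u&=-\bigl(\io(X)\aLap^{\ell+1}(ru)\bigr)\big|_M&&\text{by \eqref{key}}\\
&=2(\ell+1)\bigl(\aLap^\ell\ade(ru)\bigr)\big|_M&&\text{by \eqref{iX}}\\
&=2(\ell+1)\bigl(\aLap^\ell(r^{-1}\de u)\bigr)\big|_M&&\text{by \eqref{de1}}\\
&=2(\ell+1)\,P_k[\de d]\,\de u&&\text{by \eqref{it1}.}
\end{align*}
As $P_k[\de d]\de=\de P_k[d\de]$, this is the first formula.

Now let $u$ be closed. The forms $\ep(X)\ep(Y)u$ and $ds\wedge dr\wedge u$ both have weight $-k=\ell-n/2$, and by \eqref{XY} they are equal at the points of $\cQ$. So we may use the second in \eqref{Qdef}. Its contraction with $I$ is $dr\wedge u$, and therefore
\begin{align*}
Q_k^\si u&=2(\ell+1)\bigl(\io(X)\aLap^\ell(dr\wedge u)\bigr)\big|_M&&\text{by \eqref{key}}\\
&=2(\ell+1)\,P_k[d\de]\,u&&\text{by \eqref{it2},}
\end{align*}
where the last step also uses $\io(X)dr=r$.
\end{proof}

In particular $Q_k^\si$ maps closed forms to closed forms. The formula for the detour operators \cite[Corollary 4.4]{GS1} follows from the theorem and the general identity $L_k=(n-2k+2)\,\de Q^\si_{k+1}d$ of \cite[Theorem 2.8]{BG}. It can also be obtained directly, and we give the direct argument.

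\begin{corollary}\label{detour}
In the setting of Theorem \ref{main} we have $L_{n/2}=0$, and for $k<n/2$
$$
L_k=(n-2k)(n-2k+2)\;\de\prod_{i=1}^{n/2-k-1}\Bigl(d\de+\frac{2i(n-2k-i-1)}{n}J\Bigr)\,d .
$$
\end{corollary}

\begin{proof}
The formal adjoint of \eqref{iX} gives
$$
\aLap^{\ell+1}\ep(X)=\ep(X)\aLap^{\ell+1}-2(\ell+1)\aLap^\ell d .
$$
For any form $F$, the form $\io(X)\ep(X)F=|X|^2F-X^\flat\wedge\io(X)F$ pulls back to zero on $M$. Hence
$$
L_ku=-2(\ell+1)\bigl(\io(X)\aLap^\ell du\bigr)\big|_M .
$$
Since $\io(X)du=0$, this vanishes when $\ell=0$. When $\ell\geq1$ we apply \eqref{iX}, then \eqref{de1}, and then \eqref{it1} with $e=2$ and with $k+1$ in place of $k$:
$$
L_ku=4\ell(\ell+1)\bigl(\aLap^{\ell-1}(r^{-2}\de du)\bigr)\big|_M=4\ell(\ell+1)\,P_{k+1}[\de d]\,\de du .
$$
Finally $P_{k+1}[\de d]\de=\de P_{k+1}[d\de]$.
\end{proof}

\begin{remark}
For $n=4$ and $k=1$ these formulae give
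$$
(L_1,G_1^\si)=8\bigl(\de d,\ \tfrac12\de(d\de+J)\bigr).
$$
On a general $4$-manifold, the Maxwell operator and the Eastwood--Singer gauge form the pair $\bigl(\de d,\ \tfrac12\de(d\de+2J-4\mathsf{P})\bigr)$, where $\mathsf{P}$ is the Schouten tensor acting on $1$-forms \cite[Lecture 1]{GoLect}. For an Einstein metric $4\mathsf{P}=J\id$, so the two pairs agree, including the relative constant.
\end{remark}

\end{document}
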